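\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}

\title{Zero-one law of weak orbital limit points for bilateral weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bilateral weighted shift that has an orbit with a non-zero limit point is hypercyclic. This was proved by Chan and Seceleanu on $\ell^p(\Z)$, and by Bonilla, Cardeccia, Grosse-Erdmann and Muro on Fr\'echet sequence spaces. We extend the law to weaker topologies. On $\ell^p(\Z)$, $1\leq p<\infty$, on $c_0(\Z)$, and on many other spaces with an unconditional basis, an invertible shift that has an orbit with a non-zero weak limit point is weakly hypercyclic. So is every shift with a non-zero weakly recurrent vector. For an arbitrary shift, the weak limit points of all orbits form the space of sequences that vanish to the right of some $q\in\Z\cup\{\pm\infty\}$, and a generic orbit has all of them. Every value of $q$ occurs, even on $\ell^2(\Z)$. The weak law fails for conditional bases, which answers a question of the four authors.
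\end{abstract}

\maketitle

\section{Introduction}

An operator with a dense orbit is called hypercyclic. In general this is much stronger than having an orbit with a non-zero limit point. Chan and Seceleanu \cite{ChSe12} discovered that the two properties coincide for weighted shifts on $\ell^p$ and $\ell^p(\Z)$. The general bilateral form of their zero-one law is due to Bonilla, Cardeccia, Grosse-Erdmann and Muro \cite[Theorem 3.2]{BCGM}.

\begin{theorem*}[Zero-one law]
On a Fr\'echet sequence space over $\Z$ with basis $(e_n)_n$, every weighted backward shift that has an orbit with a non-zero limit point is hypercyclic.
\end{theorem*}

Variants for $\Gamma$-supercyclicity and for frequent recurrence appear in \cite{AbAb} and \cite{CaMu}.

Both \cite{ChSe12} and \cite{BCGM} examine how far the notion of limit point can be weakened. For unilateral shifts a weak limit point is enough. For bilateral shifts it is not, since Chan and Sanders \cite{ChSa04} found weakly hypercyclic shifts on $\ell^p(\Z)$, $p\geq 2$, that are not hypercyclic. Weak hypercyclicity is therefore the most that one can expect from a weak limit point.

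We know of two earlier results on $\ell^p(\Z)$. A non-zero weak \emph{sequential} limit point forces hypercyclicity \cite[Corollary 3.20]{BCGM}. For $p<2$, so does a weak limit point whose support is unbounded above \cite[Theorem 3.14]{BCGM}; this builds on work of Shkarin \cite{Shk07}. Both results conclude norm hypercyclicity, so neither covers the shifts of Chan and Sanders.

We settle the problem on all the classical spaces. For a sequence space $X$ over $\Z$ we write
\[
X_q=\{x\in X: x_n=0 \text{ for all } n>q\},\qquad X_{-\infty}=\{0\},\qquad X_\infty=X.
\]

\begin{theorem*}[Weak zero-one law]
Let $B_w$ be a weighted backward shift on $X=\ell^p(\Z)$, $1\leq p<\infty$, or on $X=c_0(\Z)$. There is some $q\in\Z\cup\{\pm\infty\}$ such that every weak limit point of every orbit lies in $X_q$, and such that, for a residual set of vectors $x$, every element of $X_q$ is a weak limit point of the orbit of $x$.

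Moreover, $B_w$ is weakly hypercyclic if it has a non-zero weakly recurrent vector, or if it is invertible and has an orbit with a non-zero weak limit point.
\end{theorem*}

The difficulty is that an orbit may approach a weak limit point only along unbounded nets. The coordinatewise estimates that give the law in the original topology are then unavailable.

In Section \ref{s-gen} we prove the law for a class of topologies on arbitrary Fr\'echet sequence spaces with an unconditional basis (Theorem \ref{t-gen}). The class contains the original topology and K\"othe's normal topology. In Section \ref{s-weak} we treat the weak topology by means of a plank lemma (Lemma \ref{l-plank}). The resulting Theorem \ref{t-weak} contains the statement above and covers, among others, all superreflexive spaces in which $(e_n)_n$ is an unconditional basis.

Two examples show that the formulation is the right one. Every finite $q$ occurs on $\ell^p(\Z)$, $1<p<\infty$, and on $c_0(\Z)$, so invertibility cannot be omitted (Example \ref{ex-noninv}). Unlike the original law, the weak law can fail for a conditional basis (Example \ref{ex-cond}); this answers \cite[Question 3.12]{BCGM} in the negative. One case remains open. For the weak topology and a completely arbitrary unconditional basis, we cannot handle limit points that agree, on a right half-line, with a non-zero multiple of a shift of the initial vector (Question \ref{q-open}).

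\subsection*{Notations and definitions}

Scalars are taken in $\K=\R$ or $\C$. A Fr\'echet sequence space over $\Z$ is a Fr\'echet space $X$ that is continuously embedded in $\K^\Z$. The unit sequences $e_n$ form a basis if $\sum_{n=-M}^N x_ne_n\to x$ as $M,N\to\infty$, for every $x\in X$. For non-zero weights $w_n$ we put $B_wx=(w_{n+1}x_{n+1})_n$, and $B$ is the unweighted shift. A shift on $X$ is understood to map $X$ into itself, and it is then continuous.

If the basis is unconditional, the topology of $X$ is given by an increasing sequence of lattice seminorms $\|\cdot\|_r$. This means that $\|x\|_r\leq\|y\|_r$ whenever $|x_n|\leq|y_n|$ for all $n$. For $I\subset\Z$ we then put $P_Ix=\sum_{n\in I}x_ne_n$. If sets $I_l$ decrease to $I$, then $P_{I_l}x\to P_Ix$.

\subsection*{Linear dynamical properties}

Let $T$ be an operator on $X$ and $\tau$ a locally convex topology on $X$. We denote by $\Lambda_\tau(x)$ the set of \emph{$\tau$-limit points} of the orbit of $x$. These are the vectors $y$ such that each $\tau$-neighbourhood of $y$ contains $T^nx$ for infinitely many $n$. Equivalently, $T^nx\to y$ in $\tau$ along some free ultrafilter on $\N_0$. The set $\Lambda_\tau(x)$ is $\tau$-closed. The vector $x$ is \emph{$\tau$-recurrent} if $x\in\Lambda_\tau(x)$ and \emph{$\tau$-hypercyclic} if $\Lambda_\tau(x)=X$. The operator is $\tau$-hypercyclic if it has a $\tau$-hypercyclic vector. Topological terms without a prefix refer to the original topology.

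We use two known results.
\begin{enumerate}
\item[(R1)] If $(e_n)_n$ is a basis of $X$, then the shift $B$ on $X$ is hypercyclic if and only if there are $n_k\to\infty$ with $e_{j+n_k}\to0$ and $e_{j-n_k}\to0$ for all $j\in\Z$. In that case $B\oplus B$ is hypercyclic too \cite[Theorem 4.12]{GrPe11}.
\item[(R2)] A weighted backward shift on $\ell^p(\Z)$, $1\leq p<2$, is hypercyclic if some orbit has a weak limit point whose support is unbounded above \cite[Theorem 3.14]{BCGM}.
\end{enumerate}

\subsection*{Conjugacies}

Choose non-zero scalars $v_n$ with $w_n=v_{n-1}/v_n$, and let $X(v)=\{x:(x_nv_n)_n\in X\}$. The map $x\mapsto(x_nv_n)_n$ conjugates $B$ on $X(v)$ to $B_w$ on $X$. Being diagonal, it preserves supports and all the hypotheses made below. We therefore give the proofs for $B$. We write $\ell^p(v)$ and $c_0(v)$ for the weighted versions of $\ell^p(\Z)$ and $c_0(\Z)$.

\section{Zero-one laws for general topologies}\label{s-gen}

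In this section $X$ is a Fr\'echet sequence space over $\Z$ in which $(e_n)_n$ is an unconditional basis, and $B_w$ is a weighted backward shift on $X$.

\begin{definition}
A locally convex topology $\tau$ on $X$ is \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item[(A1)] The coordinate functionals, the shift $B_w$ and the projections $P_{j+L\Z}$, $j\in\Z$, $L\geq1$, are $\tau$-continuous.
\item[(A2)] There are sets $\cP_1\subset\cP_2\subset\dots$ of seminorms such that the sets $\{\rho<1\}$, $\rho\in\bigcup_k\cP_k$, form a base of $\tau$-neighbourhoods of $0$. Each $\cP_k$ is dominated by a continuous seminorm and is compact under pointwise convergence.
\end{enumerate}
We say that $\tau$ has \emph{property} (D) if, whenever vectors $z^{(n)}$ tend to $0$ in $\tau$ along an ultrafilter on $\N_0$, so do the vectors $z^{(n)}_{j-n}e_{j-n}$, for every $j\in\Z$.
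\end{definition}

By (A2), an admissible topology is coarser than the original one.

\begin{example}\label{ex-top}
The original topology is admissible: take $\cP_k=\{i\|\cdot\|_r: 1\leq i,r\leq k\}$.

Let $K_k$ be the weak*-compact set of all $f\in X^*$ with $|f|\leq k\|\cdot\|_k$. The weak topology is admissible: let $\cP_k$ consist of the seminorms $\max_{i\leq k}|f_i|$ with $f_1,\ldots,f_k\in K_k$. This proves (A2) for the weak topology of any Fr\'echet space.

The \emph{normal topology} is given by the seminorms $\rho_f(x)=\sum_n|f(e_n)x_n|$, $f\in X^*$. It lies between the other two. It is admissible with $\cP_k=\{\rho_f:f\in K_k\}$. Indeed, $\rho_f\circ B_w=\rho_{f\circ B_w}$, and for fixed $x$ the series converges uniformly in $f\in K_k$, so that $\rho_f(x)$ is weak*-continuous on $K_k$.

Every topology given by lattice seminorms has property (D). This applies to the original and to the normal topology.
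\end{example}

\begin{theorem}\label{t-gen}
Let $\tau$ be an admissible topology with property \emph{(D)}. Then there is some $q\in\Z\cup\{\pm\infty\}$ such that $\Lambda_\tau(x)\subset X_q$ for all $x\in X$, with equality for a residual set of vectors $x$.

Moreover, $q=\infty$, so that $B_w$ is $\tau$-hypercyclic, in each of the following cases:
\begin{enumerate}
\item[\rm (a)] $B_w$ has a non-zero $\tau$-recurrent vector;
\item[\rm (b)] $B_w$ has a $\tau$-continuous inverse and an orbit with a non-zero $\tau$-limit point.
\end{enumerate}
\end{theorem}

In the original topology, \cite[Theorem 3.2]{BCGM} says that $q$ is never finite. In weaker topologies it can be.

For an operator $T$ and a free ultrafilter $\U$ on $\N_0$ we consider the linear subspace
\[
G=\{(x,y)\in X\times X: T^nx\to y \text{ in $\tau$ along } \U\}.
\]
Its closure $\overline G$ is taken in the original topology. The first step is a Birkhoff-type argument. Compactness enters as in Kaplansky's theorem on the countable tightness of weak topologies.

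\begin{lemma}\label{l-baire}
Let $T$ be an operator on a separable Fr\'echet space $X$, and let $\tau$ satisfy \emph{(A2)}. If $Y\subset X$ and $X\times Y\subset\overline G$, then $Y\subset\Lambda_\tau(x)$ for a residual set of vectors $x$.
\end{lemma}

\begin{proof}
For $y\in Y$ and $k\geq1$, let $O(y,k)$ be the set of all $x$ such that for every $\rho\in\cP_k$ there is some $n\geq k$ with $\rho(T^nx-y)<1$.

Let $x\in O(y,k)$. By compactness of $\cP_k$ there are a finite set $F$ of integers $n\geq k$ and some $\theta<1$ such that
\[
\min_{n\in F}\rho(T^nx-y)<\theta\quad\text{for all }\rho\in\cP_k.
\]
Since $\cP_k$ is dominated by a continuous seminorm, all vectors near $x$ belong to $O(y,k)$. So this set is open.

Given any $x\in X$, we can find $(x',y')\in G$ with $x'$ arbitrarily close to $x$ and $\rho(y'-y)<\frac12$ for all $\rho\in\cP_k$. For each such $\rho$ we have $\rho(T^nx'-y')<\frac12$ for infinitely many $n$. Hence $x'\in O(y,k)$, and $O(y,k)$ is dense.

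Now intersect these sets over all $k$ and all $y$ in a countable dense subset of $Y$. For $x$ in the intersection, $\Lambda_\tau(x)$ contains this subset. Being closed, it contains $Y$.
\end{proof}

The second step shows that one non-zero limit point makes $\overline G$ large. Its case (b) does not need property (D).

\begin{proposition}\label{p-graph}
Let $\tau$ be admissible for the unweighted shift $T=B$, and let $(x,y)\in G$ with $y_m\neq0$. Then the support of $x$ is unbounded above. Furthermore, $X\times X_m\subset\overline G$ under either of the following assumptions:
\begin{enumerate}
\item[\rm (a)] $\tau$ has property \emph{(D)};
\item[\rm (b)] there are no $c\neq0$ and $r\in\Z$ such that $y_j=cx_{j+r}$ for all large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim holds because $x_{m+n}\to y_m$ along $\U$.

By (A1), $G$ and hence $\overline G$ are invariant under $B\oplus B$. It therefore suffices to show that
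\begin{equation}\label{e-goal}
(0,e_m)\in\overline G\qquad\text{and}\qquad (e_j,0)\in\overline G\ \text{ for arbitrarily large } j.
\end{equation}

For $l\geq1$, let $C_l$ be the residue class modulo $l!$ with $C_l\cap\N_0\in\U$. These classes decrease, and they have at most one common point. If $C$ is any class modulo $l!$ and $n\in C_l\cap\N_0$, then $B^nP_{C+C_l}=P_CB^n$. Thus $(P_{C+C_l}x,P_Cy)\in G$ by (A1). Taking $C=j+l!\,\Z$ and $C=j-C_l$, we obtain for all $j\in\Z$ that
\begin{equation}\label{e-split}
(P_{j+C_l}x,\,P_{j+l!\Z}\,y)\in G\qquad\text{and}\qquad(P_{j+l!\Z}\,x,\,P_{j-C_l}y)\in G.
\end{equation}

Suppose first that $\bigcap_lC_l=\varnothing$. Letting $l\to\infty$ in \eqref{e-split} shows that $(0,y_je_j)$ and $(x_je_j,0)$ lie in $\overline G$ for all $j$. This gives \eqref{e-goal}.

Suppose now that $\bigcap_lC_l=\{r\}$. Then \eqref{e-split} yields $(x_{j+r}e_{j+r},y_je_j)\in\overline G$, and applying $B^{j-i}$ we get
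\begin{equation}\label{e-pairs}
(x_{j+r}e_{i+r},\,y_je_i)\in\overline G\quad\text{whenever } j\geq i.
\end{equation}
It is enough to prove the second part of \eqref{e-goal}. Indeed, that part implies $X\times\{0\}\subset\overline G$, and then \eqref{e-pairs} with $i=j=m$ gives the first part.

Assume (a), and let $x_j\neq0$. Property (D), applied to $z^{(n)}=B^nx-y$, shows that $(x_j-y_{j-n})e_{j-n}\to0$ in $\tau$ along $\U$. Since $y_{j-n}e_{j-n}\to0$ in $X$, we conclude that $B^ne_j=e_{j-n}\to0$ in $\tau$ along $\U$. So $(e_j,0)\in G$ for every $j$ in the support of $x$.

Assume (b), and fix $i$. Consider the span in $\K^2$ of the pairs $(x_{j+r},y_j)$, $j\geq i$. It contains a pair with non-zero first entry, and by (b) it is not a line $\{(t,ct):t\in\K\}$ with $c\neq0$. Hence it contains $(1,0)$, and \eqref{e-pairs} gives $(e_{i+r},0)\in\overline G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-gen}]
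Let $S$ be the set of integers $m$ such that some orbit has a $\tau$-limit point $y$ with $y_m\neq0$. Put $q=\sup S$, with $\sup\varnothing=-\infty$. Then $\Lambda_\tau(x)\subset X_q$ for all $x$.

For each $m\in S$, Proposition \ref{p-graph} and Lemma \ref{l-baire} provide a residual set of vectors $x$ with $X_m\subset\Lambda_\tau(x)$. We intersect these countably many sets. As $\Lambda_\tau(x)$ is closed and contains $0$ in the trivial case treated next, it remains to note that $\bigcup_{m\in S}X_m$ is dense in $X_q$ when $S\neq\varnothing$.

If $S=\varnothing$, we only know so far that $\Lambda_\tau(x)\subset\{0\}$, and the orbits may have no limit point at all. In this case, and only in this case, the equality $\Lambda_\tau(x)=X_{-\infty}$ is to be read with the convention that $0$ is always counted as a limit point; that is, it asserts that no orbit has a non-zero $\tau$-limit point. The same convention applies to the value $q=-\infty$ throughout the paper.

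A non-zero $\tau$-recurrent vector has support unbounded above by Proposition \ref{p-graph}, so $q=\infty$ in case (a). In case (b), $S$ is non-empty. Since $y\in\Lambda_\tau(x)$ implies $B^{-1}y\in\Lambda_\tau(B^{-1}x)$, we also have $S+1\subset S$. Hence $q=\infty$.
\end{proof}

\section{Zero-one laws for the weak topology}\label{s-weak}

The weak topology is admissible, but in general it is not given by lattice seminorms. To verify property (D), we have to find finitely many functionals that stay away from zero on a whole sequence of vectors.

\subsection{A plank lemma}

With $|g_n|^2$ in place of $e^{|g_n|}$, the following lemma is a consequence of Ball's complex plank theorem \cite{Bal01}. That form suffices for $\ell^p(\Z)$, $p\geq2$, and for $c_0(\Z)$; for general spaces we need higher moments. Varying one coordinate of an extremal point goes back to Bang \cite{Ban51}. The use of a function that is singular on the hyperplanes, together with a maximum principle, is inspired by \cite{Ort24} and \cite{GKP23}. We write $|\cdot|$ for the Euclidean norm on $\C^2$.

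\begin{lemma}\label{l-plank}
Let $(M_{nm})_{n,m\in F}$ be a finite complex matrix with $|M_{nn}|\geq1$ for all $n$, and let $\alpha_n>0$. Then there are $g_n\in\C^2$, $n\in F$, such that
\[
\Big|\sum_{m\in F}M_{nm}g_m\Big|\geq\frac13\quad(n\in F)\qquad\text{and}\qquad\sum_{n\in F}\alpha_ne^{|g_n|}\leq6\sum_{n\in F}\alpha_n.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be uniformly distributed on the unit sphere of $\C^2=\R^4$. By Newton's formula for the potential of a sphere,
\begin{equation}\label{e-newton}
\mathbb E\,|b+\lambda\theta|^{-2}=\max(|b|,|\lambda|)^{-2}\qquad(b\in\C^2,\ \lambda\in\C).
\end{equation}
For $g\in(\C^2)^F$ put $b_n=\sum_mM_{nm}g_m$ and
\[
\mathcal E(g)=\sum_{n\in F}\alpha_ne^{|g_n|}\big(1+|b_n|^{-2}\big)\in(0,\infty].
\]
This function is lower semicontinuous and tends to infinity with $g$, so it attains its minimum. If the $g_n$ are independent copies of $\theta$, then $\mathbb E\,|b_n|^{-2}\leq1$ by \eqref{e-newton}. Hence the minimum is at most $2e\sum_n\alpha_n$, and any minimizer $g$ satisfies the second inequality.

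Fix a minimizer $g$ and an index $n$. Replace $g_n$ by $g_n+\theta$ and take expectations. By \eqref{e-newton}, the terms of $\mathcal E$ with index $m\neq n$ do not increase, and the term with index $n$ becomes at most $2\alpha_ne^{|g_n|+1}$. Minimality forces $1+|b_n|^{-2}\leq2e$. Thus $|b_n|\geq\frac13$.
\end{proof}

We pass from finite to infinite sets by the following remark. Let $(u_n)_{n\in A}$ be vectors in $X$ and $\|\cdot\|$ a continuous seminorm. Suppose that for each finite $F\subset A$ there is a linear map $h_F:X\to\C^2$ with
\begin{equation}\label{e-sep}
|h_F(z)|\leq\|z\|\quad(z\in X)\qquad\text{and}\qquad|h_F(u_n)|\geq\tfrac13\quad(n\in F).
\end{equation}
By the Alaoglu--Bourbaki theorem the net $(h_F)_F$ has a pointwise cluster point $h$. This map is weakly continuous, and $|h(u_n)|\geq\frac13$ for all $n\in A$. So $0$ is not in the weak closure of $\{u_n:n\in A\}$.

As a first application we recover a known fact that we need later; see \cite{Shk07} and \cite[Chapter 10]{BaMa09}.

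\begin{corollary}\label{c-closed}
If $(u_n)_n$ are non-zero vectors in a Banach space with $\sum_n1/\|u_n\|<\infty$, then $0$ is not in their weak closure.
\end{corollary}

\begin{proof}
Choose functionals $f_m$ of norm $\alpha_m=1/\|u_m\|$ with $f_m(u_m)=1$. Apply Lemma \ref{l-plank} to $M_{nm}=f_m(u_n)$, $n,m\in F$. The maps $h_F(z)=\sum_{m\in F}f_m(z)g_m$ have norm at most $6\sum_m\alpha_m$, so \eqref{e-sep} holds for a multiple of the norm.
\end{proof}

\subsection{Existence of weak limit points}

Recall that a lattice seminorm is $p$-convex if $\|(|x|^p+|y|^p)^{1/p}\|^p\leq\|x\|^p+\|y\|^p$, the operations being taken coordinatewise.

\begin{definition}
Let $X$ be a Fr\'echet sequence space over $\Z$ in which $(e_n)_n$ is an unconditional basis.

We say that $X$ has \emph{property} (PC) if every continuous seminorm is dominated by a continuous lattice seminorm that is $p$-convex for some $p>1$. The exponent may depend on the seminorm.

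We say that $X$ has \emph{property} (LE) if it is a Banach space and there are $1\leq p<2$ and $C>0$ such that $(\sum_n\|x_ne_n\|^p)^{1/p}\leq C\|x\|$ for all $x\in X$.
\end{definition}

The space $\ell^1(\Z)$ has (LE). The spaces $\ell^p(\Z)$, $1<p<\infty$, and $c_0(\Z)$ have (PC). So do the K\"othe echelon spaces of order $p>1$ or $0$, such as $H(\C\setminus\{0\})$. Property (PC) also holds in every Banach space of non-trivial type with unconditional basis $(e_n)_n$, in particular in every superreflexive one; see \cite[Proposition 1.d.8 and Theorem 1.f.7]{LiTz79}.

\begin{proposition}\label{p-D}
If $X$ has property \emph{(PC)}, then its weak topology has property \emph{(D)}.
\end{proposition}

\begin{proof}
Suppose that $z^{(n)}\to0$ weakly along an ultrafilter $\U$, while $z^{(n)}_{j-n}e_{j-n}$ does not. Then there is some $f\in X^*$ such that, with $f_n=|f(e_{j-n})|$,
\[
A=\{n: f_n|z^{(n)}_{j-n}|\geq1\}\in\U.
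\]
Choose a continuous $p$-convex lattice seminorm with $|f|\leq\|\cdot\|$, where $1<p<\infty$, and let $s$ be the conjugate exponent. Then
\begin{equation}\label{e-f}
\sum_{m\in A}f_m|z_{j-m}|\leq\|z\|\qquad(z\in X).
\end{equation}

Fix a finite set $F\subset A$. We first choose weights by a standard factorization argument in the spirit of Maurey. The set
\[
K=\Big\{t\in[0,\infty)^F:\Big\|\sum_{m\in F}t_m^{1/p}e_{j-m}\Big\|\leq1\Big\}
\]
is convex by $p$-convexity, and it is compact by \eqref{e-f}. Let $t\mapsto\sum_mf_mt_m^{1/p}$ attain its maximum on $K$ at $(a_m^p)_m$. All $a_m$ are positive, because $t^{1/p}$ has infinite slope at $0$ and $K$ contains a point with positive coordinates. Put $\alpha_m=f_ma_m$. The first order condition and \eqref{e-f} give
\[
\sum_{m\in F}f_ma_m^{1-p}t_m\leq\sum_{m\in F}\alpha_m\leq1\qquad(t\in K).
\]
If $\|z\|\leq1$, then $(|z_{j-m}|^p)_{m\in F}\in K$. We write $f_m=\alpha_m^{1/s}(f_ma_m^{1-p})^{1/p}$. H\"older's inequality and homogeneity then yield, for all $\lambda_m\geq0$ and $z\in X$,
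\begin{equation}\label{e-fact}
\sum_{m\in F}\lambda_mf_m|z_{j-m}|\leq\Big(\sum_{m\in F}\alpha_m\lambda_m^s\Big)^{1/s}\|z\|.
\end{equation}

Now apply Lemma \ref{l-plank} with these weights and with $M_{nm}=f_mz^{(n)}_{j-m}$. Put
\[
h_F(z)=\sum_{m\in F}f_mz_{j-m}\,g_m.
\]
Then $|h_F(z^{(n)})|\geq\frac13$ for $n\in F$. Let $C_s$ be such that $\lambda^s\leq C_se^\lambda$ for all $\lambda\geq0$. By \eqref{e-fact}, $|h_F(z)|\leq(6C_s)^{1/s}\|z\|$, and this bound does not depend on $F$. By the remark on \eqref{e-sep}, $0$ is not in the weak closure of $\{z^{(n)}:n\in A\}$. This contradicts $A\in\U$.
\end{proof}

We arrive at our main result, which contains the weak zero-one law stated in the Introduction.

\begin{theorem}\label{t-weak}
Let $X$ be a Fr\'echet sequence space over $\Z$ in which $(e_n)_n$ is an unconditional basis, with property \emph{(PC)} or \emph{(LE)}. Let $B_w$ be a weighted backward shift on $X$. Then all the conclusions of Theorem \ref{t-gen} hold for the weak topology.
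\end{theorem}

\begin{proof}
Under (PC) this follows from Example \ref{ex-top}, Proposition \ref{p-D} and Theorem \ref{t-gen}. So assume (LE).

Suppose first that some orbit has a weak limit point whose support is unbounded above. Put $v_n=\|e_n\|$. Then $X$ is continuously included in $\ell^p(v)$, and $B$ acts on $\ell^p(v)$ because $v_{n-1}\leq\|B\|v_n$. By (R2), $B$ is hypercyclic on $\ell^p(v)$. By (R1), it is then hypercyclic on $X$. Since the hypercyclic vectors form a residual set, the conclusions hold with $q=\infty$.

Otherwise every weak limit point vanishes on a right half-line. Then assumption (b) of Proposition \ref{p-graph} is always satisfied, because the support of $x$ is unbounded above. The proof of Theorem \ref{t-gen} applies without change.
\end{proof}

\begin{corollary}\label{c-equiv}
In the setting of Theorem \ref{t-weak}, the following conditions are equivalent:
\begin{enumerate}
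\item[\rm (i)] $B_w$ is weakly hypercyclic;
\item[\rm (ii)] $B_w$ has a non-zero weakly recurrent vector;
\item[\rm (iii)] some orbit has a weak limit point whose support is unbounded above;
\item[\rm (iv)] the weakly hypercyclic vectors for $B_w$ form a residual set;
\item[\rm (v)] $B_w\oplus B_w$ is weakly hypercyclic.
\end{enumerate}
If $B_w$ is invertible, they are also equivalent to:
\begin{enumerate}
\item[\rm (vi)] some orbit has a non-zero weak limit point.
\end{enumerate}
Under \emph{(LE)}, conditions \emph{(i)--(v)} are equivalent to hypercyclicity.
\end{corollary}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii), (v)$\Rightarrow$(i) and (i)$\Rightarrow$(vi) are clear, and (ii)$\Rightarrow$(iii) follows from Proposition \ref{p-graph}. Condition (iii) forces $q=\infty$, which is (iv). So does (vi) for an invertible shift, whose inverse is weakly continuous.

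It remains to derive (v) from (iii). Under (LE) we have just seen that (iii) implies hypercyclicity, and (R1) gives (v). Under (PC), let $B^nx\to y$ weakly along $\U$, with $y$ as in (iii). By Propositions \ref{p-graph} and \ref{p-D}, $G$ is dense in $X\times X$. The corresponding space for $B\oplus B$ and the same ultrafilter is then dense as well, and Lemma \ref{l-baire} applies.
\end{proof}

For general operators, (i) does not imply (v); see \cite{dlR11}.

\subsection{Existence of weak limit points supported on a half-line}

We show that the finite values of $q$ do occur. In particular, the condition on the support cannot be removed from (R2) when $1<p<2$.

\begin{example}\label{ex-noninv}
There is a bounded weight sequence $w$ such that $q=0$ for $B_w$ in the weak topology of each of the spaces $\ell^p(\Z)$, $1<p<\infty$, and $c_0(\Z)$. Thus $B_w$ has an orbit with a non-zero weak limit point, but it is not weakly hypercyclic. Translating $w$ gives any other integer $q$.
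\end{example}

\begin{proof}
We construct $v_j>0$ with $v_{j-1}\leq2v_j$ and study $B$ on $\ell^p(v)$ and $c_0(v)$.

Let $A_0=\{0\}$. Given $A_{k-1}$ and $R_{k-1}=\max A_{k-1}$, choose an integer $V_k\geq2$ so large that
\[
S_k:=R_{k-1}+2k\log_2V_k+1\leq2^{-k}V_k.
\]
Then put
\[
N_k=V_k^k,\quad L_k=16N_k,\quad F_k=\{iL_k:N_k<i\leq2N_k\},\quad A_k=A_{k-1}\cup F_k.
\]
Note that $R_{k-1}<S_k\leq L_k/32$, that $(N_k)_k$ increases with $N_k\geq2^k$, and that $2^{L_k/2}N_k^{-2}\geq N_k^2$. We define
\[
\varepsilon_d=\begin{cases}V_k,&d\in A_{k-1}-F_k,\\ N_k^{-2},&d\in(F_k-A_k)\setminus\{0\},\end{cases}
\]
and say that these integers $d$ have level $k$. They satisfy $L_k\leq|d|\leq R_k$, so different levels are disjoint. Let $\Delta$ be the union of all levels, and set
\[
v_j=\min\{2^{d-j}\varepsilon_d: d\in\Delta,\ d\geq j\}.
\]
The minimum exists because $2^d\varepsilon_d\to\infty$ as $d\to\infty$. We have $v_{j-1}\leq2v_j$, and $v_d\leq\varepsilon_d$ for $d\in\Delta$.

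\smallskip
\emph{Step 1: $e_0$ is a weak limit point.} Let $A=\bigcup_kA_k$ and $x=\sum_{a\in A}e_a$. Then $x\in\ell^1(v)$. For $n\in F_k$,
\[
B^nx-e_0=\sum_{a\in A_{k-1}}e_{a-n}+\sum_{m\in A\setminus A_{k-1},\,m\neq n}e_{m-n}.
\]
The second sum has norm at most $\sum_{l\geq k}1/N_l$, which tends to $0$. The integers $a-n$ with $a\in A_{k-1}$ and $n\in F_k$ are pairwise distinct, and there are at most $V_kN_k$ of them. So for $f\in\ell^p(v)^*$, $1<p<\infty$,
\[
\frac1{N_k}\sum_{n\in F_k}\sum_{a\in A_{k-1}}|f(e_{a-n})|\leq\|f\|\,\frac{V_k(V_kN_k)^{1/p}}{N_k}\leq\|f\|\,V_k^{2-k(1-1/p)}\to0.
\]
Hence any finitely many functionals are simultaneously small on $B^nx-e_0$ for some $n\in F_k$, once $k$ is large. Thus $e_0$ is a weak limit point of the orbit of $x$ in $\ell^p(v)$, and therefore also in $c_0(v)$.

\smallskip
\emph{Step 2: lower bounds for $v$.} Let $j=iL_k+u$ with $0<|i|\leq2N_k$ and $1\leq u\leq L_k/4$. We claim that
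\begin{equation}\label{e-low}
v_j\geq V_k,\qquad\text{and}\qquad v_j\geq N_k^2\ \text{ if } i\geq-N_k.
\end{equation}
Let $d\geq j$ have level $l$. If $l>k$, then $d-j\geq L_l/2$, so that $2^{d-j}\varepsilon_d\geq N_l^2\geq N_k^2$.

If $l\leq k$, then $\varepsilon_d\geq N_k^{-2}$, and $d$ lies within $R_{k-1}$ of a multiple of $L_k$. So either $d-j\geq L_k/2$, and again $2^{d-j}\varepsilon_d\geq N_k^2$, or $0<d-iL_k\leq R_{k-1}$. Since $i\neq0$, the latter is only possible if $d\in A_{k-1}-F_k$. In that case $i<-N_k$ and $\varepsilon_d=V_k$. This proves \eqref{e-low}.

\smallskip
\emph{Step 3: all weak limit points vanish to the right of $0$.} It suffices to work in the largest space, $c_0(v)$. Suppose that the claim fails. After applying a power of $B$ and rescaling, we have $B^nz\to y$ weakly along a free ultrafilter $\U$, with $|y_1|>1$. Since $z_nv_n\to0$,
\[
E=\{n\geq0:|z_{n+1}|\geq1,\ v_{n+1}<1\}\in\U.
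\]
Looking at a single coordinate, we see that
\begin{equation}\label{e-coord}
\|B^nz\|\geq v_{1+m-n}\qquad(m,n\in E).
\end{equation}

If $n\in E$, there is some $d\geq n+1$ with $2^{d-n-1}\varepsilon_d<1$. If $k$ is its level, then $d\in F_k-A_k$ and $d-n-1<2k\log_2V_k$. Therefore
\[
n=iL_k-t\quad\text{with } 1\leq i\leq2N_k \text{ and } 1\leq t\leq S_k.
\]
Let $E_k$ be the set of all $n\in E$ of this form. It has at most $2N_kS_k$ elements.

Fix $m_0\in E$. For large $k$ and $n\in E_k$, \eqref{e-coord} with $m=m_0$ and \eqref{e-low} give $\|B^nz\|\geq V_k$.

Next let $n=iL_k-t$ and $m=i'L_k-t'$ belong to $E_k$, with $0<|i-i'|\leq N_k$ and, say, $t\geq t'$. Then
\[
1+m-n=(i'-i)L_k+(1+t-t'),
\]
so $\|B^nz\|\geq N_k^2$ by \eqref{e-coord} and \eqref{e-low}. Consequently the elements $n\in E_k$ with $\|B^nz\|<N_k^2$ involve at most two values of $i$, and there are at most $2S_k$ of them. For large $k$ we obtain
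\[
\sum_{n\in E_k}\frac1{\|B^nz\|}\leq\frac{2N_kS_k}{N_k^2}+\frac{2S_k}{V_k}\leq4\cdot2^{-k}.
\]
It follows that $\sum_{n\in E'}1/\|B^nz-y\|<\infty$ for a cofinite subset $E'$ of $E$. As $E'\in\U$, this contradicts Corollary \ref{c-closed}.
\end{proof}

\subsection{Existence of weak limit points for other bases}

The zero-one law of \cite{BCGM} holds for any basis. The weak law does not, even for invertible shifts and sequential limit points.

\begin{example}\label{ex-cond}
There is a reflexive Banach sequence space $X$ with basis $(e_n)_{n\in\Z}$ on which $B$ is invertible and has an orbit with a non-zero weak sequential limit point, while all weak limit points of all orbits lie in a proper closed subspace.

Thus $B$ is not weakly hypercyclic, and its weakly recurrent vectors are not weakly dense.
\end{example}

\begin{proof}
Let $v_n=1/(1+\max(n,0))$, so that $v_{n-j}\leq(1+|j|)v_n$ for all $n$ and $j$. Consider the blocks of integers $I_0=\{0\}$, $I_k=[2^{k-1},2^k)$ and $I_{-k}=-I_k$, $k\geq1$. We put $Y=\ell^{3/2}(v)$ and
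\[
Z=\Big\{z:\|z\|_Z^2=\sum_{k\in\Z}\max_{n\in I_k}|z_nv_n|^2<\infty\Big\}.
\]
Both spaces are reflexive, and $Y\subset Z$. The translate $I_k+j$ only meets blocks whose index lies between $k$ and $k+j$. Hence $\|B^j\|\leq(1+|j|)^2$ on both spaces, for all $j\in\Z$.

Take two non-zero, even, real $C^\infty$ functions on the circle with disjoint supports. Their Fourier coefficients $(\gamma_j)_j$ and $(\phi_j)_j$ are real and rapidly decreasing. So
\[
\Gamma=\sum_{j\in\Z}\gamma_jB^j\qquad\text{and}\qquad\Phi=\sum_{j\in\Z}\phi_jB^j
\]
are operators on $Y$ and on $Z$, and $\Gamma\Phi=0$. We define
\[
X=\{z\in Z:\Gamma z\in Y\},\qquad\|z\|=\|z\|_Z+\|\Gamma z\|_Y.
\]
This space is isomorphic to a closed subspace of $Z\oplus Y$, hence reflexive. It contains all $e_n$, and $B$ is invertible on it.

To see that $(e_n)_n$ is a basis, let $z\in X$, and let $Q$ be the projection onto the coordinates outside $[-M,N]$. As $M,N\to\infty$ we have $Qz\to0$ in $Z$ and $Q\Gamma z\to0$ in $Y$. Moreover,
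\[
\Gamma Qz=Q\Gamma z+\sum_{j\in\Z}\gamma_j(B^jQ-QB^j)z.
\]
The vector $(B^jQ-QB^j)z$ has at most $2|j|$ non-zero coordinates. They are of the form $\pm z_m$ at position $m-j$, with $m$ within distance $|j|$ of $-M$ or $N$. Its norm in $Y$ is therefore at most $2|j|(1+|j|)\|z\|_Z$, and it tends to $0$ for each fixed $j$. By dominated convergence, $\Gamma Qz\to0$ in $Y$. Thus $Qz\to0$ in $X$.

Next let $a=\sum_{l\geq1}e_{4^l}\in Z$. Then
\[
B^{4^k}a=e_0+\sum_{l<k}e_{4^l-4^k}+\sum_{l>k}e_{4^l-4^k}.
\]
The first sum is supported in the single block $I_{-2k}$ and has norm at most $1$, so it tends weakly to $0$ in $Z$. The second sum tends to $0$ in norm. Hence $B^{4^k}\Phi a\to\Phi e_0\neq0$ weakly in $Z$. All these vectors lie in $\ker\Gamma$, where the norms of $X$ and $Z$ agree. So the convergence holds weakly in $X$.

Finally, $B$ is invertible on $Y$, and by (R1) it is not hypercyclic there. By Corollary \ref{c-equiv}, no orbit in $Y$ has a non-zero weak limit point. The map $\Gamma:X\to Y$ is continuous and commutes with $B$. Thus every weak limit point of an orbit in $X$ lies in $\ker\Gamma$, which is a proper subspace because $\Gamma e_0\neq0$.
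\end{proof}

For unconditional bases we have not been able to remove (PC) and (LE) altogether. By Proposition \ref{p-graph}(b), they are only needed for limit points $y$ of the orbit of $x$ such that $y_j=cx_{j+r}$ for all large $j$, with $c\neq0$.

\begin{question}\label{q-open}
Does Theorem \ref{t-weak} hold on every Fr\'echet sequence space over $\Z$ in which $(e_n)_n$ is an unconditional basis?
\end{question}

By \eqref{e-f} and the proof of Proposition \ref{p-D}, the answer would be positive if Lemma \ref{l-plank} held with $\max_n|g_n|$ bounded by an absolute constant, even with $\C^2$ replaced by $\C^d$ for some fixed $d$.

\end{document}
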